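\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Greenberg's Generalized Conjecture for Some Non-CM Galois Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greenberg conjectured that the unramified Iwasawa module of the compositum of all $\Z_p$-extensions of a number field is pseudo-null. When the field is Galois over $\Q$ and abelian over an imaginary quadratic field, and $p$ splits completely, we prove that the characteristic power series of this module does not vanish at the trivial character. The conjecture then follows from the finiteness of a one-variable Iwasawa module, with no assumption on the independence of $p$-adic logarithms.
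\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime and let $\widetilde K$ be the compositum of all $\Z_p$-extensions of a number field $K$. The Galois group $X$ of the maximal unramified abelian pro-$p$ extension of $\widetilde K$ is a finitely generated torsion module over $\Z_p[[\Gal(\widetilde K/K)]]$ \cite{Gr73}. Greenberg's generalized conjecture \cite[Conjecture 3.5]{Gr01} says that $X$ is pseudo-null, in other words that its characteristic power series $f$ is a unit. Suppose that $p$ is odd, splits completely in $K$, and does not divide the class number. Extending work of Minardi \cite{Mi} and Itoh \cite{It}, Fujii \cite{Fu} proved the conjecture when $K$ is a CM field whose real subfield has trivial Iwasawa invariants. Kataoka \cite{Ka} and Yanagisawa \cite{Ya} carried the method to non-CM fields, but they have to assume that certain primes above $p$ do not split completely in certain auxiliary $\Z_p$-extensions. These assumptions say that various determinants of $p$-adic logarithms are non-zero. They can be checked in examples, and they are expected on the basis of the weak $p$-adic Schanuel conjecture (see \cite[Remark 1.17]{Ya}). Can one do without them?

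We show that one can if $K$ is Galois over $\Q$ and abelian over an imaginary quadratic field. This includes all ring class fields. For such $K$ and every totally split $p$, we prove unconditionally that $f$ does not vanish at the trivial character (Theorem \ref{Main}). It follows that Greenberg's conjecture holds whenever the $p$-split Iwasawa module of the cyclotomic $\Z_p$-extension is finite (Theorem \ref{Crit}). We also obtain the analogue of Fujii's theorem, with hypotheses only on the class number and the units of $K$ (Corollary \ref{Cor}). For these fields, this removes two of the four hypotheses of \cite[Corollary 1.18]{Ya}, including the one on splitting. Theorems \ref{Main} and \ref{Crit} extend to any totally imaginary Galois field that satisfies Leopoldt's conjecture and two cases of the Gross--Kuz'min conjecture. We do not prove Greenberg's conjecture without a finiteness hypothesis.

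\section{Preliminaries}

The following notation and assumptions remain in force to the end.
\begin{itemize}
\item $K$ is a totally imaginary Galois extension of $\Q$ of degree $2r$, with group $G$. The prime $p$ splits completely in $K$, so $G$ acts simply transitively on the set $S$ of primes above $p$. We assume Leopoldt's conjecture for $K$ and $p$. It then holds for the subfields of $K$.

\item For a field $L\supseteq K$, we write $X(L)$ for the Galois group of the maximal unramified abelian pro-$p$ extension of $L$, and $X'(L)$ for the quotient in which all primes above $p$ split completely.

\item $W$ is the space of continuous homomorphisms $G_K\to\Q_p$. It has dimension $r+1$. We regard $a\in W$ as an idele class character. For $v\in S$, its component $a_v$ lies in the plane $\Hom(\Q_p^\times,\Q_p)$, which is spanned by $\ord$ and $\log$. The determinant in this plane is written $a_v\wedge b_v$.

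\item $\kappa\in W$ is the element with $\kappa_v=\log$ for all $v\in S$. It defines the cyclotomic $\Z_p$-extension and spans $W^G$. We put $W_0=\{a\in W \mid \sum_{g\in G}ga=0\}$.

\item For $N\subseteq S$, the kernel and image of $a\mapsto (a_v)_{v\in N}$ are $U_N$ and $W_N$. For a subspace $V\subseteq W$, we put $V_v=\{a_v\mid a\in V\}$.

\item $K_V$ is the extension cut out by $V$, with group $\Gamma_V\simeq\Z_p^{\dim V}$, and $\Lambda_V=\Z_p[[\Gamma_V]]$. The decomposition group $D_v\subseteq \Gamma_V$ has rank $\dim V_v$. Thus $\widetilde K=K_W$, and $v$ splits completely in $K_V$ exactly when $V\subseteq U_v$.

\item $f\in\Lambda_W$ generates the characteristic ideal of $X=X(\widetilde K)$, and $f_V$ is its image in $\Lambda_V$.

\item For a character $\xi$ of $\Gamma_V$ of finite order, $N(\xi)$ is the set of $v\in S$ with $\xi(D_v)=1$. We say that $\xi$ is in the support of a $\Lambda_V$-module if the kernel of $\xi:\Lambda_V\to\Qb_p$ is.
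\end{itemize}

\medskip

Fix an embedding $\Qb\subset\Qb_p$. We normalize the $p$-adic logarithm by $\log p=0$ and extend it linearly to $\Qb\otimes\Qb^\times$. Let $\mathcal L$ be its image. All the transcendence theory we use is contained in the next theorem. Parts (a) and (d) are due to Brumer \cite{Br}, and parts (b) and (c) to Waldschmidt \cite{Wa} and Roy \cite[Corollaries 1 and 2]{Ro}. See also \cite[Section 2]{Ma}.

\begin{theorem}\label{Trans}
{\rm (a)} The kernel of $\log:\Qb\otimes\Qb^\times\to\Qb_p$ is $\Qb\otimes p$.

{\rm (b)} Let $M$ be an $m\times\ell$ matrix over $\mathcal L$ such that $xMy\ne0$ for all non-zero $x\in\Qb^m$ and $y\in\Qb^\ell$. Then $M$ has rank at least $m\ell/(m+\ell)$.

{\rm (c)} A $3\times2$ matrix over $\mathcal L$ has rank $2$ if its rows are linearly independent over $\Qb$ and so are its columns.

{\rm (d)} Let $L$ be a finite abelian extension of an imaginary quadratic field $k$ in which $p$ splits as $\p\bar\p$. Then $L$ satisfies Leopoldt's conjecture. Its only $\Z_p$-extension unramified outside $\p$ is the one that comes from $k$.
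\end{theorem}

\section{Regular $\Z_p$-extensions}

Call $a\in W$ {\it nowhere zero} if $a_v\neq0$ for all $v\in S$. For such $a$ and for $N\subseteq S$, let
$$
W(a,N)=\{b\in W\mid a_v\wedge b_v=0\text{ for all }v\in N\},
$$
and let $\rho_a(N)=r+1-\dim W(a,N)$. This is the rank of the linear forms $b\mapsto a_v\wedge b_v$ with $v\in N$. We call $a$ {\it regular} if it is nowhere zero and $W(a,S)=\Q_pa$.

Let $K_a$ be the $\Z_p$-extension defined by $a$. The elements of $W(a,S)$ are exactly the $b\in W$ that cut out an extension of $K_a$ in which all primes above $p$ split completely. Hence a nowhere zero $a$ is regular if and only if the coinvariants of $X'(K_a)$ are finite. For $a=\kappa$, this is the Gross--Kuz'min conjecture.

On a non-empty Zariski open set of $a$, all the numbers $\rho_a(N)$ take their largest values, which we denote by $\rho(N)$. (The matroid with rank function $\rho$ is a Dilworth truncation; compare \cite{Lo}.) Let
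$$
s_N:\ a\longmapsto([a_v])_{v\in N}\in(\mathbb P^1)^N .
$$
The kernel of the differential of $s_N$ at $a$ is $W(a,N)$. Therefore the image of $s_N$ has dimension $\rho(N)$.

\begin{lemma}\label{Rank}
Suppose $W$ contains a regular element. Then
$$
|N|/2\le\rho(N)\le\dim W_N-1
$$
for each non-empty $N\subseteq S$. Moreover, $X=X'(\widetilde K)$.
\end{lemma}

\begin{proof}
We have $\rho(S)=r$, so there is a set $R_0$ of $r$ primes with $\rho(R_0)=r$. The function $\rho$ is $G$-invariant, hence $\rho(N)\ge|gR_0\cap N|$ for all $g\in G$. The average of the right side over $G$ is $|N|/2$. The upper bound holds because $W(a,N)\supseteq U_N\oplus\Q_pa$.

Taking $N=\{v\}$ shows that $W_v$ is the whole plane. In particular it contains $\ord$, so the completions of $\widetilde K$ above $p$ have no unramified $p$-extensions. This gives the last statement.
\end{proof}

The cyclotomic case of the next result is due to Maksoud \cite{Ma}, and the anticyclotomic case is close to a result of Betina and Dimitrov \cite{BD}. We give a proof that covers both.

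\begin{proposition}\label{Abel}
Suppose $K$ is abelian over an imaginary quadratic field $k$. Then $\kappa$ is regular, and so is the element $\psi\in W_0$ that defines the anticyclotomic $\Z_p$-extension of $k$.
\end{proposition}

\begin{proof}
Let $A=\Gal(K/k)$ and write $p=\p\bar\p$ in $k$. Fix a prime $v$ of $K$ above $\p$ and use it to embed $K$ in $\Q_p$. Let $a$ be $\kappa$ or $\psi$, where $\psi$ is scaled so that its components are $\log$ on the units at $\p$ and $-\log$ on the units at $\bar\p$. Evaluating $a$ on a generator of a power of $\p$ or $\bar\p$ shows that $a_v(p)$ and $a_{\bar v}(p)$ lie in $\Q\log k^\times$. Therefore, for $x\in\Qb\otimes K^\times$,
\begin{equation}\label{loc}
a_v(x)=\log(x+y),\qquad a_{\bar v}(x)=\log(\pm\bar x+y')
\end{equation}
with $y,y'\in\Qb\otimes k^\times$. Here the group law is written additively.

The space $W(a,S)\otimes\Qb_p$ is stable under $A$, so we may consider one eigenvector $b$ at a time, with $b(gx)=\chi(g)b(x)$ for $g\in A$.

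Suppose $\chi=1$. The plane $W^A$ is spanned by the two elements $\varphi$ and $\bar\varphi$ that are unramified outside $\p$ and outside $\bar\p$. The component $\varphi_v$ is ramified. The component $\bar\varphi_v$ is unramified, and it is non-zero because a generator of a power of $\p$ is a $\bar\p$-adic unit of infinite order. So $W^A\to W_v$ is injective, and $b$ is a multiple of $a$.

Suppose $\chi\ne1$, and write $b_v=c\,a_v$ and $b_{\bar v}=c'a_{\bar v}$. The $\chi$-eigenspace $E$ of $\Qb\otimes\mathcal O_K[1/p]^\times$ has dimension $3$. Since $b$ vanishes on principal ideles,
$$
c\,a_v(x)+c'a_{\bar v}(x)=0\qquad(x\in E).
$$
Consider the $3\times2$ matrix of the values of $a_v$ and $a_{\bar v}$ on a basis of $E$. The elements $x$ and $\bar x$ have no $A$-invariant component, while $y$, $y'$ and $p$ are invariant. By \eqref{loc} and Theorem \ref{Trans}(a), a relation $t\,a_v(x)+t'a_{\bar v}(x)=0$ with $t,t'\in\Qb$ forces $tx\pm t'\bar x=0$. Taking $t'=0$ shows that the rows are independent over $\Qb$. Taking an $x$ with non-zero valuation at $v$ and zero valuation above $\bar\p$ shows that the columns are independent. Theorem \ref{Trans}(c) yields $c=c'=0$. Hence $b=0$.
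\end{proof}

From now on, we assume that $\kappa$ is regular, so that Lemma \ref{Rank} applies.

\section{Descent}

The first lemma is the descent that underlies \cite{Mi, It, Fu, Ka, Ya}, stated in terms of supports. Let $J_v\subseteq\Lambda_V$ be the ideal generated by the elements $\delta-1$ with $\delta\in D_v$.

\begin{lemma}\label{Descent}
Let $V\neq0$, and let $\q$ be a prime ideal of $\Lambda_V$ that contains $f_V$. Then $\q$ is in the support of $X'(K_V)$, or $\q\supseteq J_v$ for some $v\in S$.
\end{lemma}

\begin{proof}
Let $H=\Gal(\widetilde K/K_V)$. The inverse image of $\q$ in $\Lambda_W$ contains a prime factor of $f$, so $\q$ is in the support of the coinvariants $X_H$. Let $M/\widetilde K$ be the extension with group $X$, and let $Y=\Gal(M/K_V)^{\rm ab}$. There is an exact sequence
$$
H_2(H,\Z_p)\longrightarrow X_H\longrightarrow Y,
$$
and $\Gamma_V$ acts trivially on the first term. The kernel of the surjection $Y\to X'(K_V)$ is generated by the decomposition groups above $p$. These primes split completely in $M/\widetilde K$, so their decomposition groups in $\Gal(M/K)$ are abelian. Therefore the submodule generated by those above $v$ is annihilated by $J_v$. The lemma follows.
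\end{proof}

\begin{lemma}\label{Factors}
Suppose $V_v\ne0$ for all $v\in S$. Let $\xi$ be a character of $\Gamma_V$ of finite order that is not in the support of $X'(K_V)$. Then $f_V\ne0$.

If $h$ is an irreducible factor of $f_V$ with $h(\xi)=0$, then there is a prime $v\in N(\xi)$ with $\dim V_v=1$ and with the following property. Let $\sigma$ generate the kernel of $\Gamma_V\to\Gamma_{V\cap U_v}$. If $\xi(\sigma)=1$, then $h$ is a unit times $\sigma-1$, and so $f_{V\cap U_v}=0$.
\end{lemma}

\begin{proof}
No prime ideal contained in the kernel of $\xi$ is in the support of $X'(K_V)$, and $J_v$ has height $\dim V_v\ge1$. Lemma \ref{Descent} for $\q=0$ shows that $f_V\neq0$. For $\q=(h)$, it shows that $J_v\subseteq(h)$ for some $v$. Then $\dim V_v=1$ and $v\in N(\xi)$. The group $D_v$ is generated by some $\sigma^{p^j}$, so $h$ divides $\sigma^{p^j}-1$. If $\xi(\sigma)=1$, the only irreducible factor of $\sigma^{p^j}-1$ that vanishes at $\xi$ is $\sigma-1$.
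\end{proof}

We need a way to see that a character is outside the support. Let $\xi\ne1$ have finite order and let $L/K$ be the cyclic extension that it cuts out. Let $B(\xi)$ be the space of those $b\in\Hom(G_L,\Q_p)\otimes\Qb_p$ such that
$$
b(gxg^{-1})=\xi(g)b(x)\qquad(g\in G_K,\ x\in G_L)
$$
and such that $b$ vanishes on the decomposition groups above $S\setminus N(\xi)$. Each $v\in N(\xi)$ splits completely in $L$. Choose a prime of $L$ above it, and let $b_v\in\Hom(\Q_p^\times,\Qb_p)$ be the component of $b$ at that prime. If every $b_v$ is unramified, then $b$ is unramified everywhere, so $b=0$.

\begin{lemma}\label{Support}
{\rm (a)} If a character $\xi\ne1$ of finite order is in the support of $X'(K_V)$, then there is a non-zero $b\in B(\xi)$ with $b_v\in V_v\otimes\Qb_p$ for all $v\in N(\xi)$.

{\rm (b)} Suppose $\dim V=2$ and $\dim V_v=2$ for some $v$. Suppose also that $V$ contains every $b\in W$ that satisfies $b_v\in V_v$ for all $v\in S$. Then the trivial character is not in the support of $X'(K_V)$.
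\end{lemma}

\begin{proof}
Let $\mathcal G$ be the Galois group over $K$ of the extension of $K_V$ with group $X'(K_V)$. Each decomposition group above $p$ in $\mathcal G$ maps isomorphically to some $D_v\subseteq\Gamma_V$.

(a) There is a non-zero equivariant homomorphism $X'(K_V)\to E(\xi)$, where $E/\Q_p$ is finite. Since $\xi\ne1$, the cohomology of $\Gamma_V$ with coefficients in $E(\xi)$ vanishes. So the homomorphism extends to a class in $H^1(\mathcal G,E(\xi))$. Let $b\neq0$ be its restriction to $G_L$. A decomposition group above $v\notin N(\xi)$ is abelian and contains an element $g$ with $\xi(g)\neq1$, so $b$ vanishes on its intersection with the image of $G_L$. For $v\in N(\xi)$, the component $b_v$ factors through $D_v$, so it lies in $V_v\otimes\Qb_p$.

(b) Let $Y$ be the module of coinvariants of $X'(K_V)$, and let $\mathcal G'$ be the quotient of $\mathcal G$ that is a central extension of $\Gamma_V$ by $Y$. An open subgroup of $\Gamma_V$ lifts to an abelian subgroup of $\mathcal G'$, namely a decomposition group of rank $2$. Therefore the commutator subgroup of $\mathcal G'$ is finite. Every homomorphism $\mathcal G'\to\Q_p$ is an element $b\in W$ with all $b_v\in V_v$, hence lies in $V$. It follows that $Y$ is finite.
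\end{proof}

\section{Subspaces on Which $f$ Vanishes}

\begin{proposition}\label{Half}
If $U\subseteq W$ is a subspace with $f_U=0$, then $\dim U\le r/2$.
\end{proposition}

\begin{proof}
We use the following estimate.

\begin{lemma}\label{Roy}
Let $\xi$ be a character of $\Gamma_W$ of finite order whose $2r$ conjugates under $G$ are distinct. For $P\subseteq N(\xi)$, let $B_P$ be the space of $b\in B(\xi)$ with $b_v=0$ for all $v\in N(\xi)\setminus P$. Then
$$
\dim B_P\le\frac{|P|^2}{r+|P|}.
$$
\end{lemma}

\begin{proof}
We may assume $P\ne\emptyset$. Since $\xi\ne1$ and $K$ has $r$ complex places, the $\xi$-eigenspace of $\Qb\otimes\mathcal O_L^\times$ has a basis $\varepsilon_1,\dots,\varepsilon_r$. For $v\in P$, let $\sigma_v:L\to\Qb\cap\Q_p$ be the embedding given by the chosen prime above $v$. If $b\in B_P$, then $b_v=t_v\log$ on $\Z_p^\times$, and the vector $(t_v)$ determines $b$. All primes above $v$ make the same contribution to the equation $b(\varepsilon_j)=0$. Therefore $(t_v)$ is in the kernel of the $r\times|P|$ matrix $M=(\log\sigma_v\varepsilon_j)$.

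Let $x$ and $y$ be non-zero algebraic vectors, and put $\varepsilon=\sum x_j\varepsilon_j$. Then $xMy=\log\sum y_v\sigma_v\varepsilon$. The elements $\sigma_v\varepsilon$ are eigenvectors of $G_K$ for distinct conjugates of $\xi$, so they are linearly independent. They are combinations of units, so $xMy\ne0$ by Theorem \ref{Trans}(a). By Theorem \ref{Trans}(b), the rank of $M$ is at least $r|P|/(r+|P|)$.
\end{proof}

Suppose the proposition is false, and take $U$ of largest dimension with $f_U=0$. Let $N=\{v\in S\mid U_v=0\}$. We use the fact that, given finitely many non-trivial subgroups of $\Gamma_U$, some character of finite order is non-trivial on each of them.

If $N$ is empty, choose such a $\xi$ with $N(\xi)=\emptyset$. Then $B(\xi)=0$, so $\xi$ is not in the support of $X$ by Lemma \ref{Support}(a). This contradicts $f(\xi)=0$. Hence $N\ne\emptyset$, and in particular $\kappa\notin U$.

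No $g\ne1$ in $G$ fixes $U$ pointwise. Indeed, the fixed field of $g$ has degree at most $r$, so $\dim W^g\le r/2+1$, whereas $U\oplus\Q_p\kappa$ has larger dimension. This means that $(g-1)\Gamma_W$ has non-trivial image in $\Gamma_U$. We can therefore choose a character $\xi$ of $\Gamma_U$ of finite order, with distinct conjugates and with $N(\xi)=N$.

Since $U\subseteq U_N$, Lemma \ref{Rank} gives
$$
|N|/2\le\dim W_N-1\le r-\dim U<r/2 .
$$
Thus $|N|<r$. Lemmas \ref{Roy} and \ref{Rank} now yield
\begin{equation}\label{key}
\dim B_P<|P|/2\le\rho(P)
\end{equation}
for every non-empty $P\subseteq N$.

Consider the $b\in B(\xi)$ whose non-zero components are exactly those in $P$. The points $([b_v])_{v\in P}$ that they define lie in a subvariety of $(\mathbb P^1)^P$ of dimension less than $\dim B_P$. By \eqref{key}, this subvariety does not contain the image of $s_P$. So there is a nowhere zero $a\in W$ such that $s_P(a)$ avoids it for every $P$. In other words, the linear forms $b\mapsto a_v\wedge b_v$, for $v\in N$, have no common non-trivial zero on $B(\xi)$. The same is then true for a subset $R\subseteq N$ with $|R|=\dim B(\xi)$.

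Let $V=W(a,R)$. It contains $U$ and $a$. By \eqref{key} and Lemma \ref{Rank}, we have $|R|\le\dim W_N-2$, so
$$
\dim V\ge r+3-\dim W_N=\dim U_N+2\ge\dim U+2 .
$$
Also $V_v=\Q_pa_v$ for $v\in R$. By the choice of $R$ and Lemma \ref{Support}(a), the character $\xi$ is not in the support of $X'(K_V)$. But $f_V(\xi)=0$, so Lemma \ref{Factors} applies to some factor of $f_V$ and gives a prime $v\in N$ with $\dim V_v=1$. The hyperplane $V\cap U_v$ of $V$ contains $U$, so $\xi(\sigma)=1$ in the notation of that lemma. Therefore $f_{V\cap U_v}=0$. Since $\dim(V\cap U_v)>\dim U$, this contradicts the choice of $U$.
\end{proof}

\section{The Leading Form}

In this section, we suppose that $f$ vanishes at the trivial character and derive a contradiction. Replace each $\gamma\in\Gamma_W$ by the series $\exp(a(\gamma))$, where $a$ is a variable point of $W$. This turns $f$ into a formal power series $\Theta$ on $W$, with coefficients in $\Q_p$. For a subspace $U$, we have $f_U=0$ if and only if $\Theta|_U=0$. Let $\Theta_m$ be the non-zero homogeneous part of $\Theta$ of lowest degree. Then $m\geq1$.

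\begin{lemma}\label{Plane}
Let $a$ be regular and let $R\subseteq S$ satisfy $|R|=\rho_a(R)=r-1$. On the plane $V=W(a,R)$, the series $\Theta$ is a unit times a non-empty product of linear forms. The kernel of each of these forms is $V\cap U_v$ for some $v$ with $\dim V_v=1$.
\end{lemma}

\begin{proof}
Since $a\in V$, no $V_v$ is zero. Since $V\not\subseteq W(a,S)$, some $V_v$ has dimension $2$. For $v\in R$ we have $V_v=\Q_pa_v$, so any $b$ with all $b_v\in V_v$ lies in $V$. Lemma \ref{Support}(b) shows that Lemma \ref{Factors} applies with $\xi=1$. The irreducible factors of $f_V$ that do not vanish at the trivial character become units in the ring of power series over $\Q_p$. Each of the others is associated to some $\sigma-1$, which becomes a unit times the linear form $b\mapsto b(\sigma)$.
\end{proof}

\begin{proposition}\label{Power}
$\Theta_m$ is a constant times the $m$th power of a linear form.
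\end{proposition}

\begin{proof}
Choose a set $R_0$ of $r$ primes with $\rho(R_0)=r$, and let $R\subset R_0$ have $r-1$ elements. Let $\Omega\subseteq W$ be a non-empty Zariski open set on which $a$ is nowhere zero, $\rho_a=\rho$, and $\Theta_m(a)\ne0$. Its elements are regular. Put $V(a)=W(a,R)$ for $a\in\Omega$.

The primes $v$ with $\dim V(a)_v=1$ are those with $\rho(R\cup\{v\})=r-1$, so they do not depend on $a$. For each of them, the line $L_v(a)=V(a)\cap U_v$ varies algebraically with $a$. The conditions $L_v(a)\subseteq U_w$ and $\Theta|_{L_v(a)}=0$ are Zariski closed in $a$. After shrinking $\Omega$, we may assume that each of them holds for all $a\in\Omega$ or for none.

Let $v$ be such that $\Theta$ vanishes on $L_v(a)$, and let $N=\{w\in S\mid L_v(a)\subseteq U_w\}$. Let $\bar a$ denote the image of $a$ in $W_N$, and consider the map
\begin{equation}\label{dom}
\Omega\longrightarrow\mathbb P(W_N)\times\mathbb P(U_N),\qquad a\longmapsto([\bar a],\,L_v(a)).
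\end{equation}
For $w\in R\cap N$, the point $[a_w]$ is determined by $[\bar a]$. For $w\in R\setminus N$, it is determined by $L_v(a)$, whose $w$-component is non-zero and proportional to $a_w$. Hence $s_R$ factors through \eqref{dom}. The image of $s_R$ has dimension $r-1$, which is also the dimension of the target of \eqref{dom}. Therefore \eqref{dom} is dominant.

In particular $\Theta$ vanishes on $U_N$, so $\dim U_N\le r/2$ by Proposition \ref{Half}. The map $s_{R\setminus N}$ factors through $\mathbb P(U_N)$, so $|R\setminus N|\le r/2-1$. This means that
$$
|R\cap N|\ge r/2 .
$$
Two different lines in $V(a)$ cannot lie in the same $U_w$, because $a_w\ne0$. So different lines give disjoint sets $N$. Since $R$ has only $r-1$ elements, $\Theta$ vanishes on at most one of the lines $L_v(a)$.

By Lemma \ref{Plane}, there is exactly one such line $L(a)$, and $\Theta|_{V(a)}$ is a unit times a power of a linear form with kernel $L(a)$. Its leading form is $\Theta_m|_{V(a)}$, since $\Theta_m(a)\ne0$. Therefore
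\begin{equation}\label{const}
\Theta_m(a+tb)=\Theta_m(a)\qquad(b\in L(a),\ t\in\Q_p).
\end{equation}

Keep the set $N$ that belongs to $L(a)$, and choose a splitting $W=W_N\oplus U_N$. Let $j$ be the degree of $\Theta_m$ in the variables of $U_N$, and let $C$ be the part that has this degree. The coefficient of $t^j$ on the left of \eqref{const} is $C(\bar a,b)$. As \eqref{dom} is dominant, it is non-zero for suitable $a$ and $b$. Hence $j=0$. So $\Theta_m$ is invariant under translation by $U_N$, and in particular by $L(a)$.

Finally, let $R$ run through the $r$ subsets of $R_0$ of size $r-1$, and take one $a$ that lies in all the corresponding open sets. The planes $W(a,R)$ give $r$ independent lines in $W/\Q_pa$. Each plane is spanned by $a$ and its line $L(a)$. Therefore $\Theta_m$ is invariant under translation by a subspace of dimension at least $r=\dim W-1$. This proves the proposition.
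\end{proof}

\begin{theorem}\label{Main}
Let $K$ be a totally imaginary Galois extension of $\Q$ in which $p$ splits completely. Assume that one of the following holds.
\begin{enumerate}
\item $K$ is abelian over an imaginary quadratic field.
\item $K$ satisfies Leopoldt's conjecture, $\kappa$ is regular, and $W_0$ contains a regular element.
\end{enumerate}
Then the characteristic power series of $X(\widetilde K)$ does not vanish at the trivial character.
\end{theorem}

\begin{proof}
By Theorem \ref{Trans}(d) and Proposition \ref{Abel}, condition (1) implies (2). Assume (2), and suppose that $f$ vanishes at the trivial character. Write $\Theta_m=c\,\ell^m$ with $\ell$ linear.

We claim that $\ell(a)\ne0$ for every regular $a$. The planes $W(a,R)$ of Lemma \ref{Plane} span $W$, so $\ell$ is non-zero on one of them, say $V$. Then $c\,\ell^m$ restricts to the leading form of $\Theta|_V$. By Lemma \ref{Plane}, the kernel of $\ell$ on $V$ is $V\cap U_v$ for some $v$. It does not contain $a$, which proves the claim.

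Since $\widetilde K/\Q$ is Galois, the ideal $(f)$ is stable under $G$. So $G$ acts on $\ell$ by a character. This character is trivial, because $\kappa$ is $G$-invariant and $\ell(\kappa)\ne0$. Therefore $\ell$ vanishes on $W_0$. This contradicts the claim, since $W_0$ contains a regular element.
\end{proof}

{\bf Remark.} Each condition in (2) says that some matrix of $p$-adic logarithms has the largest possible rank. When they hold, they can be verified by a computation with finite precision.

\section{Pseudo-nullity}

\begin{theorem}\label{Crit}
Let $K$ and $p$ be as in Theorem \ref{Main}. Suppose there is a $\Z_p$-extension $K_\infty/K$ such that $X'(K_\infty)$ is finite and each prime of $S$ has only one prime of $K_\infty$ above it. Then $X(\widetilde K)$ is pseudo-null. In particular, this is so if $X'$ is finite for the cyclotomic $\Z_p$-extension of $K$.
\end{theorem}

\begin{proof}
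Let $V$ be the line that defines $K_\infty$, and write $\Lambda_V=\Z_p[[T]]$. Suppose $f$ is not a unit. Then neither is $f_V$, so it lies in a prime ideal $\q$ of height at most one. This ideal is not in the support of the finite module $X'(K_\infty)$. By Lemma \ref{Descent}, it contains some $J_v$. But $J_v=(T)$, so $f$ vanishes at the trivial character. This contradicts Theorem \ref{Main}. For the last statement, note that the primes of $S$ are totally ramified in the cyclotomic $\Z_p$-extension.
\end{proof}

In the cyclotomic case, the coinvariants of $X'$ form Jaulent's logarithmic $p$-class group \cite{Ja}. So Theorem \ref{Crit} applies whenever that group is trivial.

\begin{theorem}\label{Split}
Let $K$ be Galois over $\Q$ and abelian over an imaginary quadratic field $k$, and let $p$ split completely in $K$. Let $\p$ be a prime of $k$ above $p$, and let $K_\infty$ be the $\Z_p$-extension of $K$ unramified outside $\p$. If the primes above $\p$ are totally ramified in $K_\infty/K$ and $X(K_\infty)$ is finite, then $X(\widetilde K)$ is pseudo-null.
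\end{theorem}

\begin{proof}
The extension $K_\infty$ is defined by the element $\varphi$ in the proof of Proposition \ref{Abel}, where we saw that $\varphi$ is nowhere zero. Suppose $f$ is not a unit. As in the previous proof, its image in $\Z_p[[T]]$ lies in a prime of height at most one that contains some $J_v$. Each $D_v$ has finite index, so $f(\xi)=0$ for a character $\xi$ of $\Gal(K_\infty/K)$ of finite order. By Theorem \ref{Main}, we have $\xi\ne1$. Lemma \ref{Support}(a), with $V=W$, shows that $B(\xi)\ne0$.

No prime above $\p$ lies in $N(\xi)$, so the elements of $B(\xi)$ are unramified outside $\bar\p$. The field $L$ cut out by $\xi$ is abelian over $k$. By Theorem \ref{Trans}(d), these elements come from $k$ and are therefore fixed by $\Gal(L/K)$. Since $\xi\ne1$, they are zero. This is a contradiction.
\end{proof}

\begin{corollary}\label{Cor}
Let $K$ be Galois over $\Q$ and abelian over an imaginary quadratic field $k$. Let $p$ be an odd prime that splits completely in $K$, and let $\p$ be a prime of $k$ above $p$. Let $\mathcal U$ be the product of the groups of principal local units at the primes of $K$ above $\p$, and let $\mathcal E\subseteq\mathcal U$ be the image of $\Z_p\otimes\mathcal O_K^\times$. Suppose that $p$ does not divide the class number of $K$ and that $\mathcal U/\mathcal E$ is torsion-free. Then Greenberg's generalized conjecture holds for $K$ and $p$.
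\end{corollary}

\begin{proof}
By class field theory, $\mathcal U/\mathcal E$ is the Galois group of the maximal abelian pro-$p$ extension of $K$ unramified outside $\p$. It has rank one by Theorem \ref{Trans}(d), so this extension is $K_\infty$. Therefore $X(K_\infty)$ has trivial coinvariants, and it is zero by Nakayama's Lemma. Since the class number is prime to $p$, some prime above $\p$ is totally ramified in $K_\infty/K$. The others are its conjugates over $k$, so they are totally ramified as well. Now apply Theorem \ref{Split}.
\end{proof}

\section{An Example}

Let $K$ be the Galois closure of a complex cubic field with fundamental unit $\varepsilon$. It is abelian over its imaginary quadratic subfield and is not a CM field. Let $p>3$ split completely in $K$. Let $\varepsilon_1,\varepsilon_2,\varepsilon_3\in\Z_p^\times$ be the conjugates of $\varepsilon$, and put $q_i=(\varepsilon_i^{p-1}-1)/p$. Then $q_1+q_2+q_3\equiv0\pmod p$.

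Since $p\nmid6$, the conjugates of $\varepsilon$ generate $\Z_p\otimes\mathcal O_K^\times$. Therefore $\mathcal U/\mathcal E$ is torsion-free exactly when the cyclic shifts of $(q_1,q_2,q_3)$ span a plane mod $p$. Corollary \ref{Cor} shows that Greenberg's conjecture holds for $K$ whenever $p$ does not divide the class number and
$$
q_1^2+q_1q_2+q_2^2\not\equiv0\pmod p .
$$

For instance, $K=\Q(\sqrt{-3},\sqrt[3]2)$ has class number one, and we may take $\varepsilon=\sqrt[3]2-1$. Let $p=31$. The cube roots of $2$ mod $31^2$ are $283$, $410$ and $268$. They give $(q_1,q_2,q_3)\equiv(14,26,22)$, so the quadratic form has the value $27$ mod $31$, and the conjecture holds.

\end{document}
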